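\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\type}{type}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\dt}{\widetilde{d}_+}
\newcommand{\pt}{\widetilde{\varphi}}
\numberwithin{equation}{section}

\begin{document}
\title{Successor maps on Tamari intervals:\\ joint symmetry of distance and dinv}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergeron and Pr\'eville-Ratelle weighted the intervals of the $m$-Tamari lattice by two statistics, distance and dinv, and conjectured that the resulting series describes trivariate diagonal harmonics. Their conjecture predicts that the series is symmetric in $q$ and $t$. We prove this symmetry for every $m$ and every size, with or without parking function labels. First, we extend a successor map that cycles the entries of a Dyck vector so that it acts on intervals. Second, we use the extended map to write the generating function for intervals as a quotient of two sums of Macdonald polynomials. This formula also yields a positive expansion of the labeled series in elementary symmetric functions.
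\end{abstract}

\maketitle

\section{Introduction}

This article concerns a $q,t$-analogue of the number of intervals in the $m$-Tamari lattice. Fix $m\geq 1$. An \emph{$m$-Dyck vector} is a list $b=b_1\cdots b_n$ of nonnegative integers with $b_1=0$ and $b_{i+1}\leq b_i+m$. When $m=1$ we say \emph{Dyck vector}. For $i<j$ and $\delta=b_i-b_j$, the pair $\{i,j\}$ has \emph{score} $\max(0,m+\delta)$ if $\delta\leq 0$, and $\max(0,m+1-\delta)$ if $\delta>0$. Let $\dinv(b)$ be the sum of all scores, and let $\area(b)=\sum_i b_i$.

A \emph{Tamari move} chooses $j\geq 2$ with $b_j<b_{j-1}+m$. It adds $1$ to $b_j$ and to each entry in the maximal run of entries larger than $b_j$ that immediately follows $b_j$. Write $a\leq b$ if some sequence of moves leads from $a$ to $b$. This order is the \emph{$m$-Tamari lattice}~\cite{BPR,BFP}. The \emph{distance} $\dist(a,b)$ is the length of a longest such sequence. Summing over vectors of length $n$, define
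\begin{equation}\label{eq:tam}
\Tam_n(q,t)=\sum_{a\leq b}q^{\dist(a,b)}t^{\dinv(b)}.
\end{equation}
The terms with $a=00\cdots0$ add up to the higher $q,t$-Catalan number. Our motivating problem is to prove that $\Tam_n(q,t)=\Tam_n(t,q)$.

\begin{example}\label{ex:three}
Let $m=1$ and $n=3$. The vectors $b=000,010,001,011,012$ contribute $t^3$, $t^2(1+q)$, $t(1+q)$, $t(1+q+q^2)$, and $1+2q+q^2+q^3$, respectively. So
\[ \Tam_3(q,t)=(q^3+q^2t+qt^2+t^3)+(q^2+2qt+t^2)+2(q+t)+1. \]
\end{example}

\subsection{Labeled Intervals}

Write $i\prec j$ if $b_i<b_j$, or if $b_i=b_j$ and $i<j$. A pair $i\prec j$ is \emph{attacking} if its score is positive. A \emph{labeling} of $b$ is a list $w_1\cdots w_n$ of positive integers with $w_i<w_{i+1}$ whenever $b_{i+1}=b_i+m$. Let $\dinv(b,w)$ be $\dinv(b)$ minus the number of attacking pairs $i\prec j$ with $w_i\geq w_j$. This is the statistic of~\cite{HHLRU}. Define
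\[ L_b[X;t]=\sum_w t^{\dinv(b,w)}x_{w_1}\cdots x_{w_n},\qquad
H_n[X;q,t]=\sum_{a\leq b}q^{\dist(a,b)}L_b[X;t]. \]
Each $L_b$ is a symmetric function with $\langle L_b,e_n\rangle=t^{\dinv(b)}$; see~\cite{HHLRU}. So $\langle H_n,e_n\rangle=\Tam_n$.

Bergeron and Pr\'eville-Ratelle~\cite{BPR} conjectured that $H_n$ is the graded Frobenius series of a space of trivariate diagonal harmonics, with the third grading variable set to $1$. That series is symmetric in its grading variables, so the conjecture predicts that $H_n$ and $\Tam_n$ are symmetric in $q$ and $t$.

Earlier results on these sums concern specializations or small shapes. Chapoton~\cite{Cha} found $\Tam_n(1,1)$ for $m=1$, and Bousquet-M\'elou, Fusy, and Pr\'eville-Ratelle~\cite{BFP} found it for all $m$. The paper~\cite{BCP} determines $H_n[X;1,1]$. Pons~\cite{Pons} built a distance-preserving involution that exchanges contacts and rises, which gives information at $t=1$. Pons and Le Mogne~\cite{PLM} recently extended the unlabeled conjecture to certain triangular partitions and proved it for partitions with two rows, which covers~\eqref{eq:tam} for $n\leq3$. The recent combinatorial proofs of $q,t$-Catalan symmetry~\cite{BHLY,Haw} treat the terms with $a=00\cdots0$ and $m=1$. We know of no earlier proof for general $n$, for any $m$, even of the equality $\Tam_n(q,1)=\Tam_n(1,q)$.

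\subsection{The Successor Map}

Han, Lee, Li, and Loehr~\cite{HLLL}, continuing~\cite{LLL}, study $q,t$-Catalan numbers by iterating a \emph{successor map} on Dyck vectors. Their map takes an entry from the front of a vector, lowers it by $1$, and places it at the back. Its effect on dinv is explicit, and they enlarge its domain by adding further rules of the same kind.

We apply a similar map to intervals. For a list $A$, let $A^+$ be $A$ with every entry increased by $1$. A nonempty Dyck vector factors uniquely as $0A^+B$, where $A$ and $B$ are possibly empty Dyck vectors. Cycling the entries of $0A^+$ to the back gives $B(-1)A$. We erase the $-1$ and define
\[ \suc(0A^+B)=BA. \]
This form of cycling also underlies recursions of Hicks~\cite{Hicks} and of Carlsson and Mellit~\cite{CM}.

\subsection{Extending the Successor Map to Intervals}

The lower end of an interval can be carried through the cycling if we attach one nonnegative integer to each entry of the upper end. The extended map differs from the original one by a single extra choice at each step. In the operator calculus of~\cite{CM}, that choice amounts to conjugation by one fixed symmetric series. Our principal results are as follows.

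\begin{itemize}
\item Theorem~\ref{thm:flows} identifies the intervals with upper end $b$ with the flows on a forest attached to $b$. The distance becomes the total flow.
\item Theorem~\ref{thm:quotient} evaluates a refined sum over labeled intervals in terms of the operator $\nabla^m$.
\item Theorem~\ref{thm:formula} gives a closed formula for the sum over all labeled intervals. In the notation of \S\ref{subsec:sym}, its unlabeled case reads
\begin{equation}\label{eq:closed}
\sum_{n\geq1}\Tam_n(q,t)z^n=-(1-q)(1-t)\,
\frac{\sum_\lambda(-z)^{|\lambda|}B_\lambda N_\lambda^{m+2}/w_\lambda}
{\sum_\lambda(-z)^{|\lambda|}N_\lambda^{m+2}/w_\lambda}.
\end{equation}
\item Theorem~\ref{thm:symmetry} proves that $H_n$ and $\Tam_n$ are symmetric in $q$ and $t$ for all $m$ and $n$. It also expands $H_n$ positively in elementary symmetric functions.
\end{itemize}

The closest precedent for our method is the proof of the compositional Delta conjecture by D'Adderio and Mellit~\cite{DM}, where $m=1$ and the extra choice takes only two values. We do not prove that $H_n$ is the Frobenius series of the harmonics. Theorem~\ref{thm:formula} turns that conjecture into an identity that no longer mentions the Tamari lattice.

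\section{Preliminaries on Forests, Dinv, and Symmetric Functions}

This section translates Tamari moves and dinv into the language of forests. It then lists the facts we need about Macdonald polynomials.

\subsection{Forests and Phases}

A Dyck vector $v_1\cdots v_N$ encodes a plane forest with nodes $1,\ldots,N$ in preorder. Node $j$ has depth $v_j$. Its \emph{parent} $p_v(j)$ is the largest $i<j$ with $v_i=v_j-1$, and we put $p_v(j)=0$ if $j$ is a root. Roots count as siblings of one another. Ancestors and descendants are always strict.

Given an $m$-Dyck vector $b$, replace each $b_u$ by the \emph{block} $b_u,b_u+1,\ldots,b_u+m-1$ to get a Dyck vector $\hat b$. The nodes of each block have \emph{phases} $0,1,\ldots,m-1$. The first child of a node of phase $j<m-1$ is the next node of its block, and has phase $j+1$. All other nodes, including the roots, have phase $0$. Every plane forest with phases obeying these rules is $\hat b$ for exactly one $b$. The last node of block $u$ has a child if and only if $b_{u+1}=b_u+m$.

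A Tamari move on $b$ takes a node of $\hat b$ that has an earlier sibling, and makes it the last child of its nearest earlier sibling. No other parent changes. Such a node has phase $0$, and every move of this kind on $\hat b$ comes from a Tamari move on $b$.

\begin{definition}
For an $m$-Dyck vector $a$ of length $n$, list the number of roots of $\hat a$ and the number of phase $0$ children of each node. The nonzero numbers in this list form a partition of $n$, denoted $\type(a)$.
\end{definition}

\subsection{Reading Dinv from the Successor Map}

The map $\suc$ deletes the first root of a forest and appends its children, in order, to the list of roots. Apply $\suc$ to $\hat b$ until nothing remains, letting each node keep its name, phase, and original depth. Say that a block \emph{enters} when its first node joins the list of roots, and \emph{leaves} when its last node is deleted.

\begin{lemma}\label{lem:queue}
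(a)~Blocks enter in the order $\prec$, and they leave in the same order.
\\ (b)~Suppose the first root is the phase $j$ node of block $u$. The other roots of phase at most $j$ are exactly the roots lying in blocks $v\succ u$.
\\ (c)~For $u\prec v$, the score of $\{u,v\}$ is the number of steps that delete a node of $u$ and begin with a node of $v$ among the roots. The score is positive if and only if $v$ enters before the step at which $u$ leaves.
\end{lemma}
\begin{proof}
Nodes join the list, and are deleted, in order of depth and then from left to right. Blocks occupy disjoint intervals of positions, so (a) follows.

Let the first root $x$ be the phase $j$ node of $u$, of depth $D=b_u+j$. The other roots are the nodes of depth $D$ to the right of $x$ and the nodes of depth $D+1$ to the left of $x$. A root in a block $v>u$ has phase $D-b_v$, which is at most $j$ if and only if $b_v\geq b_u$. A root in a block $v<u$ has phase $D+1-b_v$, which is at most $j$ if and only if $b_v>b_u$. In both cases the condition says $u\prec v$, proving (b).

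Now let $u\prec v$. Block $v$ contains a root if and only if $j\geq b_v-b_u$ (when $v>u$) or $j\geq b_v-b_u-1$ (when $v<u$). Counting such $j$ in $\{0,\ldots,m-1\}$ gives the score. There is at least one such $j$ if and only if $j=m-1$ qualifies. This proves (c).
\end{proof}

For each step that deletes a node of phase $j<m-1$, count the other roots of phase at most $j$ at the start of that step. Let $\ex(b)$ be the sum of these counts. By the lemma, each attacking pair contributes its score minus one to $\ex(b)$. Therefore
\begin{equation}\label{eq:dinv}
\dinv(b,w)=\ex(b)+\#\{\text{attacking pairs }u\prec v\text{ with }w_u<w_v\}.
\end{equation}

\subsection{Symmetric Functions}\label{subsec:sym}

Let $\Lambda$ be the ring of symmetric functions in $X$ over $\mathbb{Q}(q,t)$. We use plethystic notation, with $\Exp[A]=\sum_r h_r[A]$ and $M=(1-q)(1-t)$. The symbol $[z^r]$ extracts a coefficient. A bar replaces $q,t$ by $q^{-1},t^{-1}$, and $\iota(P)=\omega\overline{P}$. Series involving a second alphabet $Y$ are formal in the $Y$-degree. The bar and all operators leave $Y$ alone unless we say otherwise.

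For a partition $\lambda$, let $B_\lambda$ and $N_\lambda$ be the sum and the product of the monomials $q^{j-1}t^{i-1}$ over the cells $(i,j)$ of $\lambda$. Let
\[ w_\lambda=\prod_{\text{cells}}(q^{\mathrm{arm}}-t^{\mathrm{leg}+1})(t^{\mathrm{leg}}-q^{\mathrm{arm}+1}). \]
The modified Macdonald polynomials $\Ht_\lambda$ form a basis of $\Lambda$, and $\nabla\Ht_\lambda=N_\lambda\Ht_\lambda$. The following facts are standard~\cite{GHT,Hag}. Interchanging $q$ and $t$ sends $\Ht_\lambda,B_\lambda,N_\lambda,w_\lambda$ to the same quantities for the conjugate partition. Also $\langle\Ht_\lambda,e_{|\lambda|}\rangle=N_\lambda$, and
\begin{gather}
E:=\Exp[-XY/M]=\sum_\lambda(-1)^{|\lambda|}\Ht_\lambda[X]\Ht_\lambda[Y]/w_\lambda,\label{eq:cauchy}\\
[z^0]\,\Ht_\lambda[Y+M/z]\Exp[-zY]=(1-MB_\lambda)\Ht_\lambda[Y].\label{eq:D0}
\end{gather}

Following~\cite{HMZ}, define $C_rP=(-1/t)^{r-1}[z^r]\,P[X-(1-1/t)/z]\Exp[zX]$. For a composition $\alpha=(\alpha_1,\ldots,\alpha_\ell)$, let $C_\alpha=C_{\alpha_1}\cdots C_{\alpha_\ell}1$. These elements span $\Lambda$. We need the integer-slope case of the compositional shuffle theorem, which was conjectured in~\cite{HMZ,BGLX}. The cited papers use $q$ for dinv and $t$ for area.

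\begin{theorem}[\cite{CM} for $m=1$, \cite{Mel} in general]\label{thm:shuffle}
We have $\nabla^mC_\alpha=\sum_b q^{\area(b)}L_b$. The sum is over the $m$-Dyck vectors that split into pieces of lengths $\alpha_1,\ldots,\alpha_\ell$, in this order, when cut before each $0$.
\end{theorem}

\section{Extending the Successor Map}

This section replaces the lower end of an interval by a flow on the upper end. The description of distance is equivalent to the one by Tamari inversions in~\cite{Pons}, and the flow condition is a form of the decomposition of intervals in~\cite{BFP}. We include a direct proof.

\subsection{Flows}

\begin{definition}\label{def:flow}
Attach an integer $f_i\geq0$ to each node $i$ of $\hat b$. Define $c_i$ by
\begin{equation}\label{eq:flow}
f_i+c_i=f'+\sum_{j}(f_j+1),
\end{equation}
where $j$ runs over the phase $0$ children of $i$. Here $f'=f_{i+1}$ if $i$ has phase less than $m-1$, and $f'=0$ otherwise. We call $f$ a \emph{flow} on $b$ if every $c_i\geq0$. Put $|f|=\sum_if_i$. For a list $F=(f_1,\ldots,f_\ell)$, put $\ell(F)=\ell$ and $\|F\|=\sum_i(f_i+1)$.
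\end{definition}

\begin{theorem}\label{thm:flows}
Fix $b$. For $a\leq b$, let $f_i$ be the number of descendants $j$ of $i$ in $\hat b$ with $p_{\hat a}(j)<i$.
\\ (a)~The map $a\mapsto f$ is a bijection from $\{a:a\leq b\}$ onto the set of flows on $b$.
\\ (b)~$\dist(a,b)=|f|$.
\\ (c)~Node $i$ has $c_i$ children of phase $0$ in $\hat a$. If $F$ lists the flow values at the roots of $\hat b$, then $\hat a$ has $\|F\|$ roots.
\end{theorem}
\begin{proof}
Write $a\subseteq b$ if, for every node, its ancestors in $\hat a$ are also its ancestors in $\hat b$. For $a\subseteq b$, define $f$ as in the statement. Then $|f|$ counts the pairs $(i,j)$ such that $i$ is an ancestor of $j$ in $\hat b$ and $i>p_{\hat a}(j)$.

\emph{Step 1: $a\leq b$ if and only if $a\subseteq b$, and (b) holds.}
A move only creates ancestors, so $a\leq b$ implies $a\subseteq b$. Suppose a move from $a$ to $a'\subseteq b$ gives node $j$ the new parent $i$. Then $(i,j)$ is counted for $a$ but not for $a'$, and no new pair is counted. So every sequence of moves from $a$ to $b$ has length at most $|f|$.

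Now suppose $a\subseteq b$ and $a\neq b$. Let $j$ be the least node whose parents in $\hat a$ and $\hat b$ differ, and put $p=p_{\hat a}(j)$. The two forests agree on the nodes before $j$. Let $i$ be the least ancestor of $j$ in $\hat b$ with $i>p$. Then $i$ has parent $p$, and $i$ is equal to $j-1$ or is an ancestor of $j-1$. Hence $i$ is the nearest earlier sibling of $j$ in $\hat a$. Moving $j$ under $i$ gives $a'\subseteq b$ and removes exactly the pair $(i,j)$ from the count. Repeating this, we reach $b$ in exactly $|f|$ moves.

\emph{Step 2: (a) and (c) hold.}
Let $n_i$ be the total number of children of $i$ in $\hat a$. Count the descendants $j$ of $i$ in $\hat b$ with $p_{\hat a}(j)\leq i$ in two ways. We get
\begin{equation}\label{eq:flow2}
f_i+n_i=\sum_{j\text{ child of }i\text{ in }\hat b}(f_j+1).
\end{equation}
Comparing with~\eqref{eq:flow}, we see that $c_i=n_i-1$ if $i$ has phase less than $m-1$, and $c_i=n_i$ otherwise. So $c_i$ counts phase $0$ children, and $f$ is a flow. Counting the nodes with $p_{\hat a}(j)=0$ in the same way completes (c). A plane forest is determined by the list $n_1,n_2,\ldots$, so the map is one-to-one.

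Conversely, given a flow, define $n_i$ by~\eqref{eq:flow2}. Build a new forest by adding the nodes $i$ in decreasing order. By induction, when we reach $i$, exactly $f_i+n_i$ of its descendants in $\hat b$ have no parent yet, and they are the first roots of the current forest. Give the first $n_i$ of them the parent $i$. If $i$ has phase less than $m-1$, then $n_i\geq1$, so $i+1$ becomes its first child. The result is $\hat a$ for some $a\subseteq b$ with the given flow.
\end{proof}

\subsection{Two Rules for the Extended Map}

When $\suc$ acts on a forest with a flow, we record only the phases and flow values of the current roots.

\begin{definition}\label{def:steps}
A \emph{state} is a pair $(J;F)$ of lists of equal length, with entries in $\{0,\ldots,m-1\}$ and $\mathbb{Z}_{\geq0}$, respectively. A \emph{step} from the state $(j,J;f,F)$ chooses $c\geq0$ and obeys one of these rules.
\\ (a)~If $j<m-1$, choose $f'\geq0$ and a list $G$ with $f'+\|G\|=f+c$. The next state is $(J,j+1,0^{\ell(G)};F,f',G)$.
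\\ (b)~If $j=m-1$, choose a list $G$ with $\|G\|=f+c$. The next state is $(J,0^{\ell(G)};F,G)$.
\\ The entries of $G$ are nonnegative, and $G$ may be empty. The step has \emph{weight} $q^fe_c[Y]$. A \emph{run from $F$} is a sequence of steps from $(0^{\ell(F)};F)$ to the empty state.
\end{definition}

\begin{proposition}\label{prop:runs}
(a)~Runs from $F$ correspond bijectively to pairs $(b,f)$, where $f$ is a flow on $b$ with values $F$ at the roots. The product of the step weights is $q^{|f|}\prod_ie_{c_i}[Y]$.
\\ (b)~A sequence of steps from $(0^{\ell(F)};F)$ whose choices $c$ add up to at most $d$ has length at most $m(\|F\|+d)$.
\end{proposition}
\begin{proof}
Iterating $\suc$ on $(\hat b,f)$ produces a run, by~\eqref{eq:flow}. Conversely, a run specifies the children of each node, with their phases and flow values, in order of deletion. This determines $(b,f)$ and proves (a). For (b), the number of blocks that have entered, plus the sum of the current flow values, equals $\|F\|$ plus the sum of the choices $c$ made so far. So at most $\|F\|+d$ blocks enter, and each block uses $m$ steps.
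\end{proof}

\begin{example}\label{ex:run}
Our running example has $m=2$, $b=021$, and $a=010$. Here $\hat b=012312$, $\hat a=011201$, and $\type(a)=(2,1)$. The flow is $f=(1,1,0,0,0,0)$, so $\dist(a,b)=2$. The only nonzero $c_i$ is $c_1=1$. The successor map gives
\[ 012312\to01201\to0101\to010\to00\to0\to\emptyset, \]
and the corresponding run is
\[ (0;1)\to(10;10)\to(00;00)\to(01;00)\to(11;00)\to(1;0)\to\emptyset. \]
Only the third step contributes to $\ex(b)$, so $\ex(b)=1$.
\end{example}

\section{Review of the Dyck Path Algebra}

This section states the results we use from Carlsson and Mellit~\cite{CM}, with their $q$ and $t$ interchanged. Let $V_k=\Lambda[y_1,\ldots,y_k]$ and $V=\bigoplus_{k\geq0}V_k$. For $P=P(X;y_1,\ldots,y_k)\in V_k$, define
\begin{align*}
T_iP&=\frac{(t-1)y_iP+(y_{i+1}-ty_i)s_iP}{y_{i+1}-y_i}\qquad(1\leq i<k),\\
d_-P&=-[u^{-1}]\,P(X-(t-1)u;y_1,\ldots,y_{k-1},u)\Exp[-X/u],\\
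d_+P&=T_1\cdots T_k\,P(X+(t-1)y_{k+1};y_1,\ldots,y_k),\\
d_+^*P&=P(X+(t-1)qy_1;y_2,\ldots,y_{k+1}),
\end{align*}
where $s_i$ swaps $y_i$ and $y_{i+1}$. So $d_-$ maps $V_k$ to $V_{k-1}$, while $d_+$ and $d_+^*$ map $V_k$ to $V_{k+1}$. On $V_k$ with $k\geq1$, put
\[ \varphi=\frac{d_-d_+-d_+d_-}{t-1},\qquad\varphi^*=\frac{d_-d_+^*-d_+^*d_-}{t^{-1}-1}. \]

\begin{definition}\label{def:rel}
The \emph{Dyck path relations} with parameter $t$, for operators $T_i,d_-,d_+$ and the associated $\varphi$, are the braid relations for the $T_i$, the relations $(T_i-1)(T_i+t)=0$, and the following identities on the $k$th graded piece:
\begin{align*}
&d_-T_i=T_id_-\ \ (i\leq k-2),&&d_-^2T_{k-1}=d_-^2\ \ (k\geq2),\\
&d_+T_i=T_{i+1}d_+\ \ (i\leq k-1),&&T_1d_+^2=d_+^2,\\
&d_-\varphi T_{k-1}=t\varphi d_-\ \ (k\geq2),&&T_1\varphi d_+=td_+\varphi\ \ (k\geq1).
\end{align*}
\end{definition}

\begin{theorem}[{\cite[Theorems 4.4, 5.2, and 6.1]{CM}}]\label{thm:CM}
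(a)~Let $W$ be a word with $n$ letters $d_-$ and $n$ letters $d_+$, in which no prefix has more letters $d_+$ than $d_-$. Say that $i<j$ \emph{overlap} if the $j$th $d_-$ is to the left of the $i$th $d_+$. Then
\[ W(1)=\sum_{w\in\mathbb{Z}_{>0}^n}t^{\#\{\text{overlapping }i<j\text{ with }w_i<w_j\}}x_{w_1}\cdots x_{w_n}. \]
(b)~The operators $T_i,d_-,d_+$ satisfy the Dyck path relations with parameter $t$, and $V$ is the free module for these relations on the generator $1\in V_0$.
\\ (c)~The operators $T_i^{-1},d_-,d_+^*$ satisfy the Dyck path relations with parameter $t^{-1}$.
\end{theorem}

Part (a) is stated in~\cite{CM} with $w_i>w_j$. The two forms agree because the sum is a symmetric function. Freeness in (b) means that for any module for the relations, and any vector in its $0$th piece, there is a unique module map from $V$ sending $1$ to that vector.

For $P\in\Lambda$, let $P^{(k)}$ denote multiplication by $P[X+(t-1)(y_1+\cdots+y_k)]$ on $V_k$. Since $T_i$ commutes with multiplication by polynomials symmetric in $y_i$ and $y_{i+1}$, the definitions give
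\begin{equation}\label{eq:twist}
d_-P^{(k)}=P^{(k-1)}d_-,\qquad d_+P^{(k)}=P^{(k+1)}d_+.
\end{equation}

\section{Evaluating the Sum over Tamari Intervals}

\subsection{Statement of Results}

Recall $E$ from~\eqref{eq:cauchy}. The series $\nabla^mE$ has constant term $1$, so we may divide by it.

\begin{theorem}\label{thm:quotient}
Let $\alpha$ be a composition and $F=(\alpha_1-1,\ldots,\alpha_\ell-1)$. Summing over the pairs $(b,f)$ in which the flow $f$ has values $F$ at the roots, we have
\begin{equation}\label{eq:quotient}
\sum_{(b,f)}q^{|f|}\prod_ie_{c_i}[Y]\,L_b[X;t]=\frac{\nabla^m(C_\alpha E)}{\nabla^m(E)}.
\end{equation}
\end{theorem}

For vectors of length $n$, define
\[ Z_n[X,Y]=\sum_{a\leq b}q^{\dist(a,b)}\,e_{\type(a)}[Y]\,L_b[X;t]. \]

\begin{theorem}\label{thm:formula}
For every $m\geq1$,
\[ \sum_{n\geq1}Z_n[X,Y]=-M\,
\frac{\sum_\lambda(-1)^{|\lambda|}B_\lambda N_\lambda^m\Ht_\lambda[X]\Ht_\lambda[Y]/w_\lambda}
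{\sum_\lambda(-1)^{|\lambda|}N_\lambda^m\Ht_\lambda[X]\Ht_\lambda[Y]/w_\lambda}. \]
\end{theorem}

\begin{theorem}\label{thm:symmetry}
Let $m,n\geq1$.
\\ (a)~$Z_n[X,Y]$ is symmetric in $q$ and $t$, and it is symmetric in $X$ and $Y$.
\\ (b)~$H_n[X;q,t]=H_n[X;t,q]$ and $\Tam_n(q,t)=\Tam_n(t,q)$. Both symmetries still hold if the sums are restricted to intervals with a given value of $\type(a)$.
\\ (c)~$H_n[X;q,t]=\sum_{a\leq b}q^{\dist(a,b)}t^{\dinv(b)}e_{\type(a)}[X]$.
\end{theorem}

At $t=1$, the symmetry in $X$ and $Y$ is a generating function form of the rise-contact symmetry of~\cite{Pons}.

\begin{example}
For $m=1$ and $n=3$, part (c) gives
\[ H_3=(q^3+q^2t+qt^2+t^3+qt)e_3+(q^2+qt+t^2+2q+2t)e_{21}+e_{111}. \]
The three coefficients add up to the polynomial in Example~\ref{ex:three}.
\end{example}

\subsection{Outline of the Proof}

We attach two operator words $W_b$ and $W_b^*$ to the orbit of $\hat b$ under $\suc$. The word $W_b$ computes $L_b$ (\S\ref{subsec:words}). The words $W_b^*$ appear when we expand $\iota(C_\alpha E)$ one step at a time (\S\ref{subsec:expand}). A single antilinear map then converts each $W_b$ into $W_b^*$, up to a power of $t$ (Proposition~\ref{prop:Phi}). The construction of that map is postponed to Section~\ref{sec:proofs}.

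\subsection{Two Words Attached to a Successor Orbit}\label{subsec:words}

For $k\geq1$, define $\pi:V_k\to V_k$ by
\[ \pi P=[u^0]\,P(X+(t-1)(qy_1-u);y_2,\ldots,y_k,u)\Exp[(qy_1-X)/u]. \]
Assign two operators to each step in Definition~\ref{def:steps}, where $\ell=\ell(G)$:
\[ \begin{array}{l|c|c}
\text{step}&\text{factor of }W_b&\text{factor of }W_b^*\\\hline
\text{rule (a)}&d_-^{\ell}&\pi d_-^{\ell}\\
\text{rule (b), }\ell=0&d_+&d_+^*\\
\text{rule (b), }\ell>0&\varphi d_-^{\ell-1}&\varphi^*d_-^{\ell-1}
\end{array} \]
Both words begin with one $d_-$ for each root of $\hat b$. These letters are followed, from left to right, by the factors for the successive steps. The words depend only on $b$, not on the flow, and they map $V_0$ to $V_0$.

\begin{proposition}\label{prop:LLT}
For all $P\in\Lambda$, we have $t^{\ex(b)}W_b(P)=L_bP$.
\end{proposition}
\begin{proof}
By~\eqref{eq:twist}, we may assume $P=1$. Each $d_-$ in $W_b$ records that a block enters, and each $d_+$ records that a block leaves. Each $\varphi$ records that some block $u$ leaves and block $u+1$ enters at the same step. This happens exactly when $b_{u+1}=b_u+m$, and then $\{u,u+1\}$ is not attacking.

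Expand each $\varphi$ as $(d_-d_+-d_+d_-)/(t-1)$, and apply Theorem~\ref{thm:CM}(a) to every resulting word. By Lemma~\ref{lem:queue}(a) and (c), the overlapping pairs are the attacking pairs, together with the pairs $u\prec u+1$ for which the term $d_-d_+$ was chosen. Each $\varphi$ therefore contributes the factor $1$ if $w_u<w_{u+1}$, and $0$ otherwise. So $W_b(1)$ is a sum over the labelings of $b$, and the result follows from~\eqref{eq:dinv}.
\end{proof}

\begin{example}
In Example~\ref{ex:run}, $W_b=d_-d_-\varphi d_+d_+$ and $W_b^*=d_-\pi d_-\varphi^*\pi\pi d_+^*d_+^*$. We find $W_b(1)=te_1e_2+t(t-1)e_3$, so $L_b=t^2e_1e_2+t^2(t-1)e_3$.
\end{example}

\subsection{Expanding along Runs}\label{subsec:expand}

For a list $F=(f_1,\ldots,f_k)$, let $\mu_F=\prod_i(ty_i)^{f_i}\in V_k$. The next lemma adapts computations from~\cite[\S6]{CM}.

\begin{lemma}\label{lem:basic}
(a)~On $V_k$, $\varphi^*=qty_1\pi$.
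\\ (b)~On $V_k$, $\pi h_r[X+ty_k]=(qty_1)^r$ and $d_-h_r[X+ty_k]=h_{r+1}[X]$ for $r\geq0$.
\\ (c)~$\sum_{\|G\|=r}d_-^{\ell(G)}\mu_G=h_r[X]$ for $r\geq0$, and $\sum_{\|G\|=r}d_-^{\ell(G)-1}\mu_G=h_{r-1}[X+ty_1]$ for $r\geq1$.
\\ (d)~For $F$ and $\alpha$ as in Theorem~\ref{thm:quotient}, $d_-^{\ell}\mu_F=\iota(C_\alpha)$.
\end{lemma}
\begin{proof}
(a)~Let $P'=P(X+(t-1)(qy_1-u);y_2,\ldots,y_k,u)$. By the definitions,
\[ (d_-d_+^*-d_+^*d_-)P=-[u^{-1}]\,P'\Exp[-X/u]\left(1-\frac{1-qty_1/u}{1-qy_1/u}\right)=(1-t)qy_1\,\pi P. \]
Now divide by $t^{-1}-1$.

(b)~The two left sides are
\[ \sum_{i=0}^rh_{r-i}[X+(t-1)qy_1]\,h_i[qy_1-X]\quad\text{and}\quad-\sum_{i=0}^rh_{r-i}[X]\,h_{i+1}[-X]. \]
The first equals $h_r[qty_1]$. The second equals $h_{r+1}[X]-h_{r+1}[X-X]=h_{r+1}[X]$.

(c)~The first identity holds for $r=0$. Suppose it holds below $r$. Grouping by the first entry $g$ of $G$ turns the second sum into $\sum_g(ty_1)^gh_{r-1-g}[X]=h_{r-1}[X+ty_1]$. Applying $d_-$ and (b) gives the first identity for $r$.

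(d)~For $P\in\Lambda$, we have $d_-((ty_k)^{r-1}P)=-t^{r-1}[u^{-r}]\,P[X-(t-1)u]\Exp[-X/u]$. Applying $\iota$ and putting $z=-1/u$ in the resulting series gives $C_r\iota(P)$. Use this $\ell$ times, and note that $\iota$ is an involution.
\end{proof}

\begin{proposition}\label{prop:expand}
Summing over the same pairs as in Theorem~\ref{thm:quotient}, we have
\[ \iota(C_\alpha E)=\sum_{(b,f)}q^{-|f|}\prod_ie_{c_i}[Y]\;W_b^*(\iota E). \]
\end{proposition}
\begin{proof}
Put $E_k=(\iota E)^{(k)}$ and $\rho=\sum_{c\geq0}e_c[Y](qty_1)^c$. In terms of power sums,
\[ \iota E=\exp\sum_{r\geq1}\frac{(-qt)^rp_r[X]p_r[Y]}{r(1-q^r)(1-t^r)}. \]
So replacing $X$ by $X+My_1$ multiplies $\iota E$ by $\rho^{-1}$. Since $(t-1)qy_1=(t-1)y_1+My_1$, we get $d_+^*E_k=\rho^{-1}E_{k+1}d_+^*$. Together with~\eqref{eq:twist} and Lemma~\ref{lem:basic}(a), this gives
\begin{equation}\label{eq:conj}
\varphi^*E_k=\rho^{-1}E_k\varphi^*,\qquad\pi E_k=\rho^{-1}E_k\pi.
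\end{equation}

Fix a state $(j,J;f,F')$ of length $k$. For a step $\sigma$ from this state, let $O_\sigma$ be its factor of $W_b^*$. Let $F_\sigma$ be the new list of flow values, and let $k_\sigma$ be its length. We claim that for each $c\geq0$,
\begin{equation}\label{eq:onestep}
\sum_{\sigma\text{ choosing }c}O_\sigma\mu_{F_\sigma}=(qty_1)^{f+c}\mu_{(0,F')}.
\end{equation}
Write $r=f+c$. Each of $\pi$, $\varphi^*$, $d_+^*$ moves a factor $\mu_{F'}$ in $y_1,\ldots,y_{k-1}$ outside as the factor $\mu_{(0,F')}$. For rule (a), Lemma~\ref{lem:basic}(c) shows that what remains is $\pi\sum_{f'}(ty_k)^{f'}h_{r-f'}[X]=\pi h_r[X+ty_k]$. For rule (b), what remains is $d_+^*1$ if $r=0$, and $\varphi^*h_{r-1}[X+ty_k]$ if $r>0$. In every case this equals $(qty_1)^r$ by Lemma~\ref{lem:basic}(a) and (b), proving the claim.

Multiply~\eqref{eq:onestep} by $e_c[Y]$ and sum over $c$. The right side becomes $q^f\rho\,\mu_{(f,F')}$. We have shown that $O_\sigma E_{k_\sigma}=\rho^{-1}E_kO_\sigma$ for every step. So the factors $\rho$ and $\rho^{-1}$ cancel, leaving
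\begin{equation}\label{eq:rec}
E_k\mu_{(f,F')}=\sum_\sigma q^{-f}e_{c(\sigma)}[Y]\;O_\sigma\big(E_{k_\sigma}\mu_{F_\sigma}\big).
\end{equation}

By~\eqref{eq:twist} and Lemma~\ref{lem:basic}(d), $\iota(C_\alpha E)=d_-^\ell(E_\ell\mu_F)$. Apply~\eqref{eq:rec} repeatedly, starting at the state $(0^\ell;F)$. In each $Y$-degree the process stops, by Proposition~\ref{prop:runs}(b). The empty state contributes $\iota E$. Proposition~\ref{prop:runs}(a) now gives the stated sum.
\end{proof}

\subsection{Proofs of the Main Theorems}

Call an additive map $\Phi$ \emph{antilinear} if $\Phi(\kappa P)=\overline{\kappa}\,\Phi(P)$ for all $\kappa\in\mathbb{Q}(q,t)$. The next result is proved in Section~\ref{sec:proofs}.

\begin{proposition}\label{prop:Phi}
There is an antilinear map $\Phi:\Lambda\to\Lambda$ with $\Phi(1)=1$ such that, for every $m$-Dyck vector $b$ and every $P\in\Lambda$,
\[ W_b^*(\Phi P)=\Phi\big(t^{\ex(b)}W_b(P)\big). \]
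\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
Propositions~\ref{prop:LLT} and~\ref{prop:Phi} give $W_b^*(\Phi P)=\Phi(L_bP)$.

First set $Y=0$ in Proposition~\ref{prop:expand}, so that $E=1$ and only flows with all $c_i=0$ survive. In such a flow, $f_i$ counts the phase $0$ descendants of $i$. Hence $|f|=\area(b)$, and the trees of $\hat b$ contain $\alpha_1,\ldots,\alpha_\ell$ blocks. By Theorem~\ref{thm:shuffle},
\[ \iota(C_\alpha)=\Phi\Big(\sum_bq^{\area(b)}L_b\Big)=\Phi\nabla^mC_\alpha. \]
The $C_\alpha$ span $\Lambda$, so $\Phi\nabla^m=\iota$. In particular, $\Phi$ is one-to-one.

Now let $Y$ be arbitrary, and let $S$ be the left side of~\eqref{eq:quotient}. Since $\iota E=\Phi(\nabla^mE)$, we have $W_b^*(\iota E)=\Phi(L_b\nabla^mE)$. Proposition~\ref{prop:expand} becomes
\[ \Phi\nabla^m(C_\alpha E)=\Phi(S\cdot\nabla^mE). \]
Cancel $\Phi$ and divide by $\nabla^mE$.
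\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Lemma~\ref{lem:basic}(c) and (d), the $C_\alpha$ with $|\alpha|=k$ add up to $e_k[X]$. Multiply~\eqref{eq:quotient} by $e_{|\alpha|}[Y]$ and sum over all $\alpha$, including the empty composition. By Theorem~\ref{thm:flows},
\[ 1+\sum_{n\geq1}Z_n=\frac{\nabla^m\big(E\sum_ke_k[X]e_k[Y]\big)}{\nabla^m(E)}. \]
Replacing $Y$ by $Y+M/z$ multiplies $E$ by $\Exp[-X/z]$. Also,
\[ [z^0]\Exp[-X/z]\Exp[-zY]=\sum_ke_k[X]e_k[Y]. \]
So~\eqref{eq:cauchy} and~\eqref{eq:D0} give
\[ E\sum_ke_k[X]e_k[Y]=\sum_\lambda(-1)^{|\lambda|}(1-MB_\lambda)\Ht_\lambda[X]\Ht_\lambda[Y]/w_\lambda. \]
Apply $\nabla^m$, divide by $\nabla^m(E)$, and subtract $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetry}]
In Theorem~\ref{thm:formula}, $Z_n$ is the part of degree $n$. Interchanging $X$ and $Y$ fixes every term on the right side. Interchanging $q$ and $t$ swaps the terms indexed by conjugate partitions. This proves (a).

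Let $\epsilon$ be the algebra homomorphism sending every $e_r$ to $1$. On symmetric functions of degree $n$ it is the map $P\mapsto\langle P,e_n\rangle$. Applying $\epsilon$ to $Z_n$ in the alphabet $Y$ gives $H_n$, and applying it in both alphabets gives $\Tam_n$. The sums with $\type(a)$ fixed are obtained by taking the coefficient of $e_{\type(a)}[Y]$ instead. These operations commute with interchanging $q$ and $t$, proving (b).

Applying $\epsilon$ to $Z_n$ in the alphabet $X$ gives $\sum_{a\leq b}q^{\dist(a,b)}t^{\dinv(b)}e_{\type(a)}[Y]$. By (a), this equals $H_n[Y;q,t]$, proving (c).
\end{proof}

Since $\epsilon(\Ht_\lambda)=N_\lambda$, applying $\epsilon$ in both alphabets to Theorem~\ref{thm:formula} also proves~\eqref{eq:closed}.

\section{The Remaining Proofs}\label{sec:proofs}

This section proves Proposition~\ref{prop:Phi}. We obtain a new action of the Dyck path algebra by multiplying $d_+^*$ by a power of a suitable operator. This device is due to Mellit~\cite{Mel}. We derive the version we need from Theorem~\ref{thm:CM}.

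\subsection{A Commuting Family of Operators}

\begin{lemma}\label{lem:pi}
The following identities hold on $V_k$.
\\ (a)~$\pi T_i=T_{i+1}\pi$ for $1\leq i\leq k-2$.
\\ (b)~$\pi d_-=t\,d_-\pi T_{k-1}^{-1}$ for $k\geq2$.
\\ (c)~$d_+^*\pi=T_1\pi d_+^*$ for $k\geq1$.
\\ (d)~$\pi^2T_{k-1}=T_1\pi^2$ for $k\geq2$.
\end{lemma}
\begin{proof}
Part (a) holds because $\pi$ renames $y_i$ as $y_{i+1}$ for $i<k$. Theorem~\ref{thm:CM}(c) gives
\begin{equation}\label{eq:star}
\varphi^*d_-=t\,d_-\varphi^*T_{k-1}^{-1},\qquad\varphi^*d_+^*=t^{-1}T_1d_+^*\varphi^*.
\end{equation}
Substitute $\varphi^*=qty_1\pi$. Canceling $y_1$ in the first identity gives (b). The second identity becomes $y_1\pi d_+^*=t^{-1}T_1y_2d_+^*\pi$. We also have $T_1y_2T_1=ty_1$, as one checks on the basis $1,y_2$ over the polynomials symmetric in $y_1,y_2$. These two facts give (c).

For (d), using both identities in~\eqref{eq:star} gives
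\[ \varphi^*d_-d_+^*=T_1d_-d_+^*\varphi^*T_{k-1}^{-1},\qquad
\varphi^*d_+^*d_-=T_1d_+^*d_-\varphi^*T_{k-1}^{-1}. \]
Subtracting yields $(\varphi^*)^2T_{k-1}=T_1(\varphi^*)^2$. Now $(\varphi^*)^2=(qt)^2y_1y_2\pi^2$, and $y_1y_2$ commutes with $T_1$.
\end{proof}

For $1\leq i\leq k$, define an operator on $V_k$ by
\begin{equation}\label{eq:zeta}
\zeta_i=t^{k-i}\,T_{i-1}\cdots T_1\,\pi\,T_{k-1}^{-1}\cdots T_i^{-1}.
\end{equation}
Thus $\zeta_{i+1}=t^{-1}T_i\zeta_iT_i$. Part (b) of the next lemma is the usual argument for Bernstein elements in an affine Hecke algebra.

\begin{lemma}\label{lem:zeta}
(a)~On $V_k$, $d_-\zeta_i=\zeta_id_-$ for $i<k$, and $d_+^*\zeta_i=\zeta_{i+1}d_+^*$ for $i\leq k$.
\\ (b)~The $\zeta_i$ commute with one another. Also $\zeta_1$ commutes with $T_2,\ldots,T_{k-1}$, and $\zeta_1\zeta_2$ commutes with $T_1$.
\end{lemma}
\begin{proof}
For (a), move $d_-$ or $d_+^*$ through~\eqref{eq:zeta}, using Lemma~\ref{lem:pi}(b) or (c) to pass $\pi$.

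For (b), let $R=T_{k-1}^{-1}\cdots T_1^{-1}$, and write $R=T_{k-1}^{-1}R_0=R_1T_1^{-1}$. The braid relations give $T_iR=RT_{i+1}$ for $i\leq k-2$. So $R_0R=RR_1$, and Lemma~\ref{lem:pi}(a) shows that $\zeta_1=t^{k-1}\pi R$ commutes with $T_2,\ldots,T_{k-1}$. In the same way, $\zeta_j$ commutes with $T_1,\ldots,T_{j-2}$. Since $R_1\pi=\pi R_0$, Lemma~\ref{lem:pi}(d) gives
\[ t^{3-2k}\zeta_2\zeta_1=T_1\pi^2R_0R=\pi^2T_{k-1}RR_1=\pi^2R_0R_1=t^{3-2k}\zeta_1\zeta_2. \]
Because $\zeta_2=t^{-1}T_1\zeta_1T_1$, this also shows that $T_1$ commutes with $\zeta_1\zeta_2$. For $j\geq2$, $\zeta_j$ is a multiple of a product of $\zeta_2,T_2,\ldots,T_{j-1}$, so it commutes with $\zeta_1$. For $i<j$, $\zeta_i$ is a multiple of a product of $\zeta_1,T_1,\ldots,T_{i-1}$, so it commutes with $\zeta_j$.
\end{proof}

\subsection{Construction of $\Phi$}

Define $\dt=\zeta_1^{m-1}d_+^*$ and $\pt=(d_-\dt-\dt d_-)/(t^{-1}-1)$. By Lemma~\ref{lem:zeta}(a), $\pt=\zeta_1^{m-1}\varphi^*$.

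\begin{lemma}\label{lem:new}
The operators $T_i^{-1},d_-,\dt$ satisfy the Dyck path relations with parameter $t^{-1}$.
\end{lemma}
\begin{proof}
Four relations involve $\dt$, and each one holds for $d_+^*$ by Theorem~\ref{thm:CM}(c). The relations $\dt T_i^{-1}=T_{i+1}^{-1}\dt$ and $d_-\pt T_{k-1}^{-1}=t^{-1}\pt d_-$ follow on multiplying by $\zeta_1^{m-1}$, which commutes with $T_{i+1}$ and $d_-$.

Lemma~\ref{lem:zeta}(a) gives $\varphi^*\zeta_1=\zeta_2\varphi^*$ on $V_k$ for $k\geq2$. Writing $\xi=(\zeta_1\zeta_2)^{m-1}$, we get
\[ \dt^{\,2}=\xi(d_+^*)^2,\qquad\pt\dt=\xi\varphi^*d_+^*,\qquad\dt\pt=\xi d_+^*\varphi^*. \]
Since $\xi$ commutes with $T_1$, the other two relations follow.
\end{proof}

Let each scalar $\kappa$ act on a second copy of $V$ as $\overline{\kappa}$. By Lemma~\ref{lem:new}, this copy is a module for the relations with parameter $t$. Theorem~\ref{thm:CM}(b) therefore provides an antilinear map $\Phi:V\to V$ preserving each $V_k$ and satisfying
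\begin{equation}\label{eq:Phi}
\Phi(1)=1,\qquad\Phi d_-=d_-\Phi,\qquad\Phi d_+=\dt\Phi,\qquad\Phi\varphi=\pt\Phi.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:Phi}}

Let $J$ be a list of $k$ phases, and let $j_1\geq\cdots\geq j_k$ be its sorted rearrangement. Pass from the sorted list to $J$ by swaps of adjacent entries, each of which moves a strictly larger entry to the right. If the swaps occur at positions $i_1,\ldots,i_r$, put
\[ T_J=T_{i_1}\cdots T_{i_r},\qquad\Theta_J=\zeta_1^{j_1}\cdots\zeta_k^{j_k}\,T_J. \]
Any two such sequences of swaps are reduced words for the same permutation, so $T_J$ is well-defined. Let $T_J^{\uparrow}$ be $T_J$ with every index increased by $1$. Note that $\Theta_J=1$ when all phases are $0$, and when $J$ is empty.

\begin{lemma}\label{lem:theta}
(a)~$\Theta_Jd_-=d_-\Theta_{(J,0)}$.
\\ (b)~$\Theta_{(m-1,J)}d_+^*=\dt\Theta_J$ and $\Theta_{(m-1,J)}\varphi^*=\pt\Theta_{(J,0)}$.
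\\ (c)~If $j<m-1$ and exactly $e$ entries of $J$ are at most $j$, then $\Theta_{(j,J)}\pi=t^{-e}\Theta_{(J,j+1)}$.
\end{lemma}
\begin{proof}
We have $T_{(J,0)}=T_J$ and $T_{(m-1,J)}=T_J^{\uparrow}$. So (a) and the first identity in (b) follow from Lemma~\ref{lem:zeta}(a). These two identities give
\[ \Theta_{(m-1,J)}d_-d_+^*=d_-\dt\Theta_{(J,0)},\qquad\Theta_{(m-1,J)}d_+^*d_-=\dt d_-\Theta_{(J,0)}. \]
Subtracting proves the second identity in (b).

For (c), let $(j,J)$ have length $k$, so that $h=k-1-e$ entries of $J$ exceed $j$. The sorted form of $(J,j+1)$ is obtained from that of $(j,J)$ by adding $1$ in position $h+1$. Moving this entry first, we find
\[ T_{(j,J)}=T_h\cdots T_1\,T_J^{\uparrow},\qquad T_{(J,j+1)}=T_{h+1}\cdots T_{k-1}\,T_J. \]
Lemma~\ref{lem:pi}(a) gives $T_J^{\uparrow}\pi=\pi T_J$, and~\eqref{eq:zeta} gives $T_h\cdots T_1\pi=t^{-e}\zeta_{h+1}T_{h+1}\cdots T_{k-1}$. Hence $T_{(j,J)}\pi=t^{-e}\zeta_{h+1}T_{(J,j+1)}$. Since the $\zeta_i$ commute, (c) follows.
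\end{proof}

We can now finish the proof. Let $\widetilde{W}_b$ be the word $W_b$ with $d_+$ and $\varphi$ replaced by $\dt$ and $\pt$. Consider a step in the orbit of $\hat b$ that changes the list of phases from $J$ to $J'$. Let $O$ and $\widetilde{O}$ be its factors in $W_b^*$ and $\widetilde{W}_b$. Lemma~\ref{lem:theta} gives
\[ \Theta_JO=t^{-e}\,\widetilde{O}\,\Theta_{J'}, \]
where $e$ is the contribution of this step to $\ex(b)$. The first list of phases consists of zeros, and the last list is empty. Moving $\Theta$ through the word from left to right therefore gives $W_b^*=t^{-\ex(b)}\widetilde{W}_b$. By~\eqref{eq:Phi}, $\widetilde{W}_b\Phi=\Phi W_b$. Since $\Phi$ is antilinear, we conclude that $W_b^*(\Phi P)=\Phi(t^{\ex(b)}W_b(P))$ for all $P\in\Lambda$. \qed

\end{document}
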